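# Principal bundles on curves and theta functions of level one

Claude

*Autonomous unpublished manuscript*

## Introduction

Fix a complex curve $C$ of genus $g\ge2$ and an almost simple, simply connected complex group $G$. The Picard group of the stack of $G$-bundles on $C$ has a positive generator $\mathcal L$ ([L-S], [S]). The sections of $\mathcal L^k$, or generalized theta functions of level $k$, define a rational map
$$\varphi_k:\mathcal M_G\dashrightarrow|\mathcal L^k|^*$$
on the moduli space of semi-stable $G$-bundles. In [B3] Beauville asks for a description of this map when $\mathcal L^k$ comes from the generator of $\operatorname{Pic}(\mathcal M_G)$. The corresponding level is 1 for $SL_r$ and $Sp_{2r}$, 2 for $Spin_r$ ($r\ge7$) and $G_2$, 6 for $F_4$ and $E_6$, 12 for $E_7$ and 60 for $E_8$ [B-K]. The first thing one would like to know is whether a general bundle is determined by its theta functions.

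For $SL_r$ the map $\varphi_1$ attaches to a vector bundle its theta divisor in the Jacobian [BNR], and [B3] gives a similar description for $SO_r$. The theta map has degree one for $SL_2$ if $C$ is not hyperelliptic [B1]. Brivio and Verra proved the same for $SL_r$ on a general curve of large genus [B-V]. We know of no such result at level one for the spin groups or the exceptional groups. We prove:

**Theorem A.–** *Let $C$ be a general curve of genus $g>(40\dim G)^2$.*

a) *If $G\ne E_8$, the map $\varphi_k$ is birational onto its image for every $k\ge1$.*

b) *If $G=E_8$, it is generically finite for $k\ge2$, and birational onto its image for $k\ge9$.*

Thus *the map considered in* [B3] *is birational onto its image for every simply connected $G$*. Level one already suffices except for $E_8$, where $\varphi_1$ is constant. For instance a general spin bundle is determined by its Pfaffians at the theta-characteristics of $C$. A lower bound on $g$ depending on $G$ cannot be avoided, see (6.2).

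The proof reads off the bundle from the local projective geometry of the image. Let $X\subset\mathbf P(\mathfrak g)$ be the closed orbit of $G$ in the projectivized Lie algebra.

**Theorem B.–** *Let $C$ be as above, $G\neq SL_2,E_8$, and let $P\in\mathcal M_G$ be general. Then $\varphi_1$ is an immersion at $P$. The base locus of its second fundamental form at $P$ has exactly one component of maximal dimension, and the normalization of this component is the bundle $P\times^GX$ over $C$.*

This component consists of the tangent directions to Hecke curves. The idea of recovering a bundle from these directions comes from the work of Hwang [H] and Hwang–Ramanan [H-R]; see [CCL] for orthogonal and symplectic bundles. What has to be shown here is that they are visible on the image of $\varphi_1$.

Birationality does not pass from a degenerate curve to a general one, but an upper bound for the base locus does. We degenerate $C$ to a union of rational curves whose dual graph is a large square grid on a torus (§2). Products of traces along disjoint loops force a base point to be concentrated at one vertex (§3). There we are left with a computation on four-point conformal blocks (§4). The theorems follow in §5, and $E_8$ is treated in the last section. The method says nothing about special curves, and we do not treat groups which are not simply connected.

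## 1. Asymptotic directions

(1.1) We denote by $\mathbf P(T)$ the space of lines in a vector space $T$. Choose a maximal torus and a Borel subgroup $B$ of $G$. Let $\theta$ be the highest root, $h$ its coroot and $e$ a root vector for $\theta$, so that $X$ is the orbit of $\mathbf Ce$. The *level* of an irreducible representation is the largest eigenvalue of $h$ on it. If the level is one, the eigenvalues of $h$ belong to $\{0,\pm1\}$, and $e^2$ acts by zero.

Let $\mathfrak g^{(2)}\subset S^2\mathfrak g$ be the irreducible submodule generated by $e^2$. It occurs once in $\mathfrak g\otimes\mathfrak g$. By a theorem of Kostant the ideal of $X$ is generated by quadrics (see [Br-K], §3.5). Hence the cone over $X$ is $\{x\mid x^2\in\mathfrak g^{(2)}\}$, and its tangent space at $e$ is
$$[\mathfrak g,e]=\{w\in\mathfrak g\mid ew\in\mathfrak g^{(2)}\}.$$

(1.2) Let $M$ be a smooth variety and $W$ a finite-dimensional space of sections of a line bundle on $M$. Suppose that $W$ generates the 1-jets at a point $p$, so that the associated map is an immersion at $p$. The *second fundamental form* is the subspace $II_p\subset S^2T_p^*$ formed by the Hessians of the sections vanishing to order two at $p$ [G-H]. We denote by $F_p\subset\mathbf P(T_p)$ the scheme defined by these quadrics. Its points are the *asymptotic directions*. It depends only on the image of the germ $(M,p)$ in projective space.

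Two tangent vectors are *conjugate* if they are orthogonal for all the quadrics of $II_p$. Thus the affine tangent space to $F_p$ at a point $\mathbf Cv$ consists of the vectors conjugate to $v$.

(1.3) Let $P$ be a $G$-bundle on a smooth or nodal curve $C$, with $H^0(C,\operatorname{ad}P)=0$. Near $P$ the stack of $G$-bundles is a smooth Deligne–Mumford stack, with tangent space $T_P=H^1(C,\operatorname{ad}P)$. We apply (1.2) in an étale chart, with $W=H^0(\mathcal L)$, and obtain a scheme $F_P\subset\mathbf P(T_P)$ whenever $W$ generates the 1-jets at $P$.

The dual of $T_P$ is $H^0(C,\operatorname{ad}P\otimes\omega_C)$. If this space generates $\operatorname{ad}P\otimes\omega_C$, then $\operatorname{ad}P\otimes\omega_C^{-1}$ is a subbundle of $T_P\otimes\mathcal O_C$. We get a morphism
$$\eta_P:P\times^GX\subset\mathbf P(\operatorname{ad}P)\longrightarrow\mathbf P(T_P).$$

**Lemma 1.4.–** *Suppose that $C$ is smooth and that $F_P$ and $\eta_P$ are defined. Then the image of $\eta_P$ is contained in $F_P$.*

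*Proof* : Take a point of $P\times^GX$ above $x\in C$. Choose a coordinate $z$ at $x$ and a local trivialization of $P$ in which this point is $\mathbf Ce$. Regluing $P$ by $\exp(te/z)$ gives a family of bundles whose tangent direction at $t=0$ is the image of our point under $\eta_P$.

This family extends to the Schubert curve $\mathbf P^1$ of the affine Grassmannian, on which $\mathcal L$ has degree one ([L-S], [S]). A section of $\mathcal L$ vanishing to order two at $P$ therefore vanishes on the whole family. ∎

## 2. Theta functions on a nodal curve

In §2 and §3 we put $k=1$ if $G\ne E_8$, and call *small* the irreducible representations of level one. For $G=E_8$ we put $k=2$, and call small the adjoint representation.

(2.1) Put $d=\dim G$ and $N=40d$, and assume $g>N^2$. Let $\Lambda\subset\mathbf Z^2$ be the kernel of $(x,y)\mapsto x+Ny\pmod{g-1}$. It has index $g-1$ and contains no nonzero vector with $|x|,|y|<N$. Let $\Gamma$ be the quotient of the square grid by $\Lambda$. This graph has $g-1$ vertices and $2g-2$ edges, and every square of side $<N$ embeds in it.

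For each vertex $s$ take a copy $C_s$ of $\mathbf P^1$ with four general points $p_1,\dots,p_4$. They correspond to the edges leaving $s$ to the east, north, west and south. Gluing along the edges gives a stable curve $C_0$ of genus $g$.

(2.2) A $G$-bundle on $C_0$ which is trivial on each component is given by elements $g_a\in G$, one for each oriented edge $a:s\to t$, with $g_{\bar a}=g_a^{-1}$. A change of trivializations replaces $g_a$ by $h_sg_ah_t^{-1}$. The *holonomy* of a path $\gamma=a_1\cdots a_n$ is $g_\gamma=g_{a_1}\cdots g_{a_n}$.

A first order deformation is written $\dot g_a=v_ag_a$, with $v_a\in\mathfrak g$. We say that $v=(v_a)$ is *trivial* on a subgraph if there are elements $x_s\in\mathfrak g$, indexed by the vertices of the subgraph, such that
$$v_a=x_s-\operatorname{Ad}(g_a)\,x_t$$
for each of its edges $a: s\to t$. The tangent space $T=H^1(C_0,\operatorname{ad}P)$ is the space of all $v$ modulo those which are trivial on $\Gamma$.

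(2.3) *Conformal blocks of genus zero.* Let $V_1,\dots,V_4$ be irreducible representations of level $\le k$. On the stack of $G$-bundles on $\mathbf P^1$, twist $\mathcal L^k$ by the fibres at $p_i$ of the bundles associated to the $V_i$. The sections of the resulting bundle are the conformal blocks ([L-S], [S]). Evaluation at the trivial bundle identifies them with certain invariant tensors $\beta\in V_1\otimes\dots\otimes V_4$.

For $x\in\mathfrak g$ we write $x^{(i)}$ for its action on the $i$-th factor, and $x(c)=\sum c_ix^{(i)}$ for $c\in\mathbf C^4$. We need the following standard facts.

(i) If all the $V_i$ are trivial, $1$ is a conformal block. If two are trivial and the other two are $V$ and $V^*$, the identity of $V$ is a conformal block.

(ii) If $k=1$, then $e(c)^2\beta=0$ for $c=\bigl(\frac1{z-p_1},\dots,\frac1{z-p_4}\bigr)$ and $z\ne p_i$ ([B2], §4).

(iii) If $k=1$, $V$ is small and the $p_i$ are general, there is a conformal block $\beta\in V\otimes V^*\otimes V\otimes V^*$ with $e^{(1)}e^{(3)}\beta\ne0$.

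For (iii), recall that the conformal blocks form a subbundle of the trivial bundle of invariants on $\overline{\mathcal M}_{0,4}$ ([Fk], Lemma 2.5). By factorization [TUY], its fibre at the boundary point $(12|34)$ contains $\mathrm{id}_V\otimes\mathrm{id}_V$. This tensor is not killed by $e^{(1)}e^{(3)}$.

(2.4) On the stack of $G$-bundles on $C_0$, let $\mathcal L$ be the tensor product of the pull-backs of the generators for the curves $C_s$. Put $W_0=H^0(\mathcal L^k)$.

Attach to each oriented edge an irreducible representation of level $\le k$, opposite edges having dual representations. Choose a conformal block at each vertex. Contracting these blocks by means of the gluing isomorphisms gives an element of $W_0$; compare [M]. We divide by the section given by the trivial representations, and view the elements of $W_0$ as functions of $(g_a)$.

By (2.3)(i), $W_0$ contains the constant $1$ and the functions
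$$w_\gamma=\operatorname{Tr}_V(g_\gamma),$$
where $V$ is small and $\gamma$ is a *loop*, that is, a closed path without repeated vertex. It also contains $w_\gamma w_{\gamma'}$ if $\gamma$ and $\gamma'$ have no common vertex.

(2.5) *Smoothing.* Let $\mathcal C\to S$ be a versal deformation of $C_0$, with $S$ étale over $\overline{\mathcal M}_g$. The relative stack of $G$-bundles is smooth over $S$.

We use the following theorem of Belkale and Fakhruddin [B-F]: this stack carries a line bundle inducing $\mathcal L$ on each fibre, and the direct image of its $k$-th power is the sheaf of conformal blocks of level $k$, compatibly with restriction to the fibres. This sheaf is locally free [TUY]. Hence, after shrinking $S$, *every element of $W_0$ extends to the family, and the extensions span $H^0(\mathcal L^k)$ on each fibre.*

## 3. Localization

(3.1) Put $m=3d$ and $\ell=3m+1$, so that $4\ell<N$. We consider the following subgraphs of $\Gamma$:

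- a *domino* is a rectangle of size $1\times2$;
- a *tile* is a square of side $2$;
- a *large square* is a square of side $\ell$.

A *crossing* of a square is a shortest path between two opposite corners.

Two disjoint tiles lie at corners of two disjoint large squares. This is clear if they are far apart. Otherwise we may work in a square of side $4\ell$, separate them by a horizontal or vertical line, and extend each of them away from that line. In the same way, a tile which does not contain a vertex $o$ lies at a corner of a large square which does not contain $o$.

**Lemma 3.2.–** *A general choice of $(g_a)$ has the following properties.*

a) *The holonomies of the crossings of a square of side $m$, from a given corner to the opposite one, span $\operatorname{End}(V)$ for each small $V$.*

b) *On a domino, the equations $x_s=\operatorname{Ad}(g_a)x_t$ have only the zero solution.*

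*Proof* : These are finitely many open conditions, so it is enough to satisfy each one separately. For b), two general elements of $G$ have no common nonzero fixed vector in $\mathfrak g$.

For a), each of the $m$ unit squares along the diagonal can be passed on either side. So it suffices to find a sequence of at most $m$ elements of $G$ whose ordered subproducts span $\operatorname{End}(V)$.

The weights of $V$ take values in $[-2,2]$ on all coroots, because the coroot of a short root is a sum of two coroots of long roots. Thus each root vector $e_\alpha$ satisfies $e_\alpha^3=0$ on $V$. Consequently $1$, $\exp e_\alpha$ and $(\exp e_\alpha)^2$ span the image of $\mathbf C[e_\alpha]$. By the Poincaré–Birkhoff–Witt theorem, a sequence of length $\le d$ suffices to span the image of $U(\mathfrak n^+)$, and likewise for $U(\mathfrak n^-)$.

Some homogeneous element of $U(\mathfrak n^+)$ maps a lowest weight vector of $V$ to a highest weight vector. It kills the other weight spaces, so it is a tensor product of highest weight vectors of $V$ and $V^*$. Therefore $U(\mathfrak n^-)U(\mathfrak n^+)U(\mathfrak n^-)$ spans $\operatorname{End}(V)$. ∎

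We fix such a choice of $(g_a)$, and denote by $P_0$ the corresponding bundle. By b) we have $H^0(C_0,\operatorname{ad}P_0)=0$. The next lemma is the infinitesimal form of an argument used for matrix product states [MGP].

**Lemma 3.3.–** *Let $(A_i)$, $(B_j)$, $(C_l)$ be three families, each spanning $\operatorname{End}(V)$. Let $\dot A_i,\dot B_j,\dot C_l$ be endomorphisms such that*
$$\operatorname{Tr}(\dot A_iB_jC_l+A_i\dot B_jC_l+A_iB_j\dot C_l)=0\quad\text{for all }i,j,l.$$
*Then there exist $x,y\in\operatorname{End}(V)$ such that $\dot C_l=yC_l-C_lx$ for all $l$.*

*Proof* : A linear relation between the $A_i$ implies the same relation between the $\dot A_i$. So $\dot A_i=\alpha(A_i)$ for a linear map $\alpha$, and similarly $\dot B_j=\beta(B_j)$ and $\dot C_l=\gamma(C_l)$. Let $\delta$ be the adjoint of $-\gamma$ for the trace form. Then $\alpha(A)B+A\beta(B)=\delta(AB)$ for all $A,B$.

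Setting $B=1$, then $A=1$, we eliminate $\alpha$ and $\beta$ and find
$$\delta(AB)=\delta(A)B+A\delta(B)-A\delta(1)B.$$
This says that $A\mapsto\delta(A)-A\delta(1)$ is a derivation, which is necessarily inner. Hence $\delta(A)=xA-Ay$ for some $x,y$, and $\gamma(C)=yC-Cx$. ∎

**Proposition 3.4.–** *Let $Q$ be a large square, $D$ a tile at a corner of $Q$, and $v\in T$. If $dw_\gamma(v)=0$ for all loops $\gamma$ in $Q$, then $v$ is trivial on $D$.*

*Proof* : Take $Q=[0,\ell]^2$ and $D=[0,2]^2$, and fix a small representation $V$. Consider the loops which

- start at $(\ell,1)$ and cross successively three squares of side $m$, placed corner to corner, to reach $(1,\ell)$;
- go to $(0,\ell)$ and down to $(0,2)$;
- cross $D$ from $(0,2)$ to $(2,0)$;
- go to $(\ell,0)$ and return to $(\ell,1)$.

Let $A_i$ and $B_j$ be the holonomies of the first two crossings, and $C_l$ that of the rest of the loop. Denote by a dot the derivative along $v$. By Lemma 3.2 a) we can apply Lemma 3.3.

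Now fix the crossing of the third square. We obtain $x',x''\in\operatorname{End}(V)$ such that
$$\dot g_\gamma=x'g_\gamma-g_\gamma x''$$
for every crossing $\gamma$ of $D$ from $(0,2)$ to $(2,0)$.

Let $s$ be a vertex of $D$, and $\gamma=\gamma_1\gamma_2$ a crossing through $s$, cut at $s$. The two equations
$$\dot g_{\gamma_1}=x'g_{\gamma_1}-g_{\gamma_1}x_s,\qquad\dot g_{\gamma_2}=x_sg_{\gamma_2}-g_{\gamma_2}x''$$
define the same endomorphism $x_s$. Since $\gamma_1$ and $\gamma_2$ can be chosen independently, $x_s$ depends on neither.

Each edge $a:s\to t$ of $D$, suitably oriented, lies on a crossing. Therefore $v_a=x_s-g_ax_tg_a^{-1}$ in $\operatorname{End}(V)$. It remains to apply a $G$-equivariant projection $\operatorname{End}(V)\to\mathfrak g$. ∎

For a vertex $o$, let $T_o\subset T$ be the space of classes represented by some $v$ supported on the four edges leaving $o$. Put $U=\mathbf C^4/\mathbf C(1,1,1,1)$.

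**Lemma 3.5.–** a) *A class which is trivial on every tile is zero. A class which is trivial on every tile not containing $o$ belongs to $T_o$.*

b) *The map $\mathfrak g^4\to T_o$ induces an isomorphism $U\otimes\mathfrak g\cong T_o$.*

c) *Suppose that $c\in U$ has pairwise distinct coordinates and that $x\ne0$. Then $c\otimes x\in T_o$ is nontrivial on every tile having $o$ as a corner.*

*Proof* : a) By Lemma 3.2 b) the solution $(x_s)$ on a tile is unique. Two tiles which differ by a unit translation meet along a domino, so their solutions agree there. For $s\ne o$, the tiles containing $s$ but not $o$ are connected to each other by unit translations. Hence $x_s$ is well defined for $s\neq o$. Every edge not incident to $o$ lies in a tile not containing $o$, which gives the second assertion. The first is proved in the same way.

b) Suppose that an element of $\mathfrak g^4$ is trivial on $\Gamma$. By Lemma 3.2 b) we have $x_s=0$ for $s\ne o$, so its four components are equal to $x_o$.

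c) Every vertex $s\neq o$ of the tile lies in a domino of the tile which avoids $o$. As in b), triviality would force $c_ix=x_o=c_jx$ for the two edges of the tile at $o$. ∎

(3.6) By Proposition 3.4 and Lemma 3.5 a), the differentials $dw_\gamma$ span $T^*$. Hence *$W_0$ generates the 1-jets at $P_0$.*

The residues at the four nodes identify $H^0(C_o,\omega_{C_0}|_{C_o})$ with $U^*$. The restriction map
$$H^0(C_0,\operatorname{ad}P_0\otimes\omega_{C_0})\to U^*\otimes\mathfrak g$$
is then, up to sign, the transpose of $U\otimes\mathfrak g\to T$. So it is surjective, and *$\operatorname{ad}P_0\otimes\omega_{C_0}$ is globally generated.*

The space $U^*$ embeds $C_o$ in $\mathbf P(U)$ as the smooth conic $z\mapsto\bigl(\frac1{z-p_i}\bigr)_i$. We denote its equation by $q$. The map $\eta_{P_0}$ embeds $C_o\times X$ in $\mathbf P(T_o)$, with image
$$Y_o=\{\mathbf C(c\otimes x)\mid q(c)=0,\ \mathbf Cx\in X\}.$$
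By Lemma 3.5 c) the varieties $Y_o$ are pairwise distinct.

(3.7) Let $\mathcal U$ be an irreducible étale chart of the relative stack (2.5), containing a point $u_0$ above $(C_0,P_0)$. The stack of pairs $(C,P)$ with $C$ smooth is irreducible, so a general point of $\mathcal U$ corresponds to a general pair. The two properties italicized in (3.6) are open. After shrinking $\mathcal U$, they hold at all its points. In particular *$\varphi_k$ is generically finite for $C$ general.*

From now on and until §6 we assume $G\ne SL_2,E_8$. The spaces $T_P$ form a vector bundle $\mathcal T$ on $\mathcal U$. The sections vanishing to order two form a vector bundle as well, so the schemes $F_P$ are the fibres of a closed subscheme $\mathcal F\subset\mathbf P(\mathcal T)$. We write $F_0$ for its fibre at $u_0$.

The varieties $P\times^GX$ form a flat projective family $\mathcal H\to\mathcal U$, with a morphism $\eta:\mathcal H\to\mathbf P(\mathcal T)$. By Lemma 1.4 and density, its image is contained in $\mathcal F$. Hence $Y_o\subset F_0$ for every $o$.

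**Proposition 3.8.–** a) *Every point of $F_0$ lies in $\mathbf P(T_o)$ for some vertex $o$.*

b) *Let $v=c\otimes x\in T_o$ be as in Lemma 3.5 c). Every vector conjugate to $v$ belongs to $T_o$.*

*Proof* : For a tile $D$, let $T_D^*\subset T^*$ be the annihilator of the classes which are trivial on $D$.

Let $\gamma,\gamma'$ be disjoint loops. By (2.4) the function $(w_\gamma-w_\gamma(P_0))(w_{\gamma'}-w_{\gamma'}(P_0))$ belongs to $W_0$, so $dw_\gamma\cdot dw_{\gamma'}$ belongs to $II_{P_0}$. By (3.1) and Proposition 3.4, it follows that
$$T_D^*\cdot T_{D'}^*\subset II_{P_0}\quad\text{whenever }D\cap D'=\varnothing.$$

a) Let $\mathbf Cv\in F_0$. By this inclusion, the tiles on which $v$ is nontrivial meet pairwise. They lie in a small part of the grid and are products of intervals, so they have a common vertex $o$. Then $v\in T_o$ by Lemma 3.5 a).

b) Let $v'$ be conjugate to $v$, and let $D'$ be a tile not containing $o$. Choose a tile $D$ with corner $o$, disjoint from $D'$, and $\xi\in T^*_D$ with $\xi(v)\ne0$. For $\xi'\in T^*_{D'}$ we have
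$$\xi'(v)=0\qquad\text{and}\qquad\xi(v)\xi'(v')+\xi(v')\xi'(v)=0.$$
Thus $\xi'(v')=0$, and $v'$ is trivial on $D'$. We conclude by Lemma 3.5 a). ∎

## 4. The computation at a vertex

**Lemma 4.1.–** *Let $xy\in S^2\mathfrak g$ act on a representation by $xy+yx$. The elements of $S^2\mathfrak g$ which act by zero on all representations of level one are those of $\mathfrak g^{(2)}$.*

*Proof* : These elements form a submodule $I$, which contains $e^2$ and hence $\mathfrak g^{(2)}$. For the classical algebras we denote the standard representation by $E$.

Let $\mathfrak g=\mathfrak{sl}(E)$ or $\mathfrak{sp}(E)$. Then $E$ and the summands of $\Lambda^2E$ have level $\le1$. View $\tau\in I$ as an element of
$$S^2\operatorname{End}(E)=\operatorname{End}(S^2E)\oplus\operatorname{End}(\Lambda^2E).$$
Since $\tau$ kills $E$, its contractions vanish. Its action on $\Lambda^2E$ is then a nonzero multiple of its second component, which must therefore be zero. For $\mathfrak{sl}(E)$ this means that $\tau$ is a traceless element of $S^2E\otimes S^2E^*$. For $\mathfrak{sp}(E)=S^2E$ it means that $\tau\in S^4E$. In both cases $\tau\in\mathfrak g^{(2)}$.

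Let $\mathfrak g=\mathfrak{so}(E)$, with $\dim E\ge7$. We have $S^2\mathfrak g=\mathfrak g^{(2)}\oplus S^2E\oplus\Lambda^4E$. On $E$, the summand $S^2E$ acts faithfully and $\Lambda^4E$ acts by zero. On the sum of the spin representations, $\Lambda^4E$ acts faithfully by Clifford multiplication. All these representations have level one.

For $G_2,F_4,E_6,E_7$ we have $S^2\mathfrak g=\mathfrak g^{(2)}\oplus R\oplus\mathbf C$, with $R$ irreducible of dimension $27,324,650,1539$ respectively. Let $V$ be of level one. The Casimir element does not kill $V$. If $R$ did, $x^2$ would be a scalar on $V$ for every $x\in\mathfrak g$. Then $V$ would have at most two weights, which is absurd. ∎

(4.2) Fix a vertex $o$, a small representation $V$, and a conformal block $\beta$ at $o$ as in (2.3)(iii). The Lie algebra $\mathfrak g^4$ acts on $V\otimes V^*\otimes V\otimes V^*$. We say that $v,v'\in U\otimes\mathfrak g$ are *related* if

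(R1) the image of $vv'$ in $S^2U\otimes S^2\mathfrak g$ belongs to $S^2U\otimes\mathfrak g^{(2)}$;

(R2) $(vv'+v'v)\beta\in\mathfrak g^4\beta$.

Since $\beta$ is invariant, (R2) does not depend on the lifts of $v,v'$ to $\mathfrak g^4$. Both conditions are bilinear and $G$-invariant.

**Lemma 4.3.–** *Two conjugate vectors of $T_o$ are related.*

*Proof* : Let $\psi$ be the family of bundles, parametrized by $(u_i)\in\mathfrak g^4$, obtained by replacing $g_{a_i}$ by $\exp(-u_i)g_{a_i}$ on the four edges $a_i$ leaving $o$. Let $v,v'\in\mathfrak g^4$ have conjugate classes.

The linear form $f\mapsto D^2(f\circ\psi)_0(v,v')$ on $W_0$ vanishes on the constants and on the functions vanishing to order two at $P_0$. Hence there is $w\in T$ such that
$$D^2(f\circ\psi)_0(v,v')=df(w)\qquad\text{for all }f\in W_0.$$
The left hand side is zero for $f=w_\gamma$ when $\gamma$ avoids $o$. By (3.1), Proposition 3.4 and Lemma 3.5 a), this implies $w\in T_o$.

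Any two edges at $o$ can be completed to a loop which crosses a square of side $m$, the crossing being arbitrary. For the pairs of edges $\{1,2\}$ and $\{3,4\}$ this can be done in opposite quadrants, so that the two loops meet only at $o$.

Let $\beta'$ be either $\beta$, or the identity of a small representation placed at two of the edges. Apply the construction (2.4) to these loops, with $\beta'$ at $o$. By Lemma 3.2 a), the resulting functions $f\circ\psi$ span all the coordinates of $u\mapsto\exp(u)\beta'$. Therefore there is $w'\in\mathfrak g^4$, independent of $\beta'$, such that
$$(vv'+v'v)\beta'=w'\beta'.$$

For $\beta'=\beta$ this is (R2). Now let $\beta'$ be the identity of a small representation $V'$, placed at the edges $i,j$. Put $x=v_i-v_j$ and $x'=v'_i-v'_j$. The equation reads
$$xx'+x'x=w'_i-w'_j-[v_j,x']-[v'_j,x]\qquad\text{in }\operatorname{End}(V').$$
The right hand side is an element of $\mathfrak g$ which does not depend on $V'$. Replacing $V'$ by its dual and transposing changes the sign of this side only, so both sides vanish.

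By Lemma 4.1, $(v_i-v_j)(v'_i-v'_j)\in\mathfrak g^{(2)}$ for all $i,j$. The six quadratic forms $(c_i-c_j)^2$ span $S^2U^*$, so this is (R1). ∎

**Lemma 4.4.–** *If $v$ and $v'$ are related, then $(q\otimes1)(vv')=0$ in $S^2\mathfrak g$.*

*Proof* : By (R2), $vv'$ lies in the kernel of a $G$-linear map from $S^2(U\otimes\mathfrak g)$ to $(V\otimes V^*)^{\otimes2}/\mathfrak g^4\beta$. So does its projection to the isotypic component $S^2U\otimes\mathfrak g^{(2)}$.

The weight $2\theta$ does not occur in $\mathfrak g^4\beta$. On highest weight vectors our map is therefore given, up to a scalar, by $cc'\mapsto e(c)e(c')\beta$. This vector-valued quadratic form on $U$ vanishes on the conic by (2.3)(ii), and it is nonzero by (2.3)(iii). Hence it is the product of $q$ by a nonzero vector.

The kernel on the isotypic component is thus $\operatorname{Ker}(q)\otimes\mathfrak g^{(2)}$. Together with (R1) this gives the lemma. ∎

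**Proposition 4.5.–** *The irreducible components of $F_0$ are the varieties $Y_o$, and $F_0$ is generically reduced.*

*Proof* : Let $\mathbf Cv\in F_0$. By Proposition 3.8 a) and Lemma 4.3, $v$ lies in some $T_o$ and is related to itself. Write $v=\sum c^a\otimes x_a$, with the $x_a$ linearly independent. By Lemma 4.4 the $c^a$ span a totally isotropic subspace of $U$. Since $q$ is nondegenerate and $\dim U=3$, this subspace is a line. Thus $v=c\otimes x$ with $q(c)=0$, and $\mathbf Cx\in X$ by (R1) and (1.1). With (3.7) this proves the first assertion.

For the second, let $v=c\otimes e$ with $c$ a general isotropic vector. Let $K\subset U\otimes\mathfrak g$ be the space of vectors related to $v$. Choose a basis $c,c',c''$ of $U$ with $c^\perp=\langle c,c'\rangle$. Since $Y_o\subset F_0$, the space $K$ contains the affine tangent space
$$c\otimes[\mathfrak g,e]+c'\otimes\mathbf Ce$$
to $Y_o$. It suffices to prove that these two spaces are equal. Indeed the same then holds at $c\otimes x$ for all $\mathbf Cx\in X$, by $G$-invariance. By Proposition 3.8 b) and Lemma 4.3, $F_0$ is then smooth at these points.

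Let $v'=c\otimes w_0+c'\otimes w_1+c''\otimes w_2$ belong to $K$. Lemma 4.4 gives $ew_2=0$, so $w_2=0$. Condition (R1) and (1.1) give $w_0\in[\mathfrak g,e]$. It remains to show that
$$K'=\{w\in\mathfrak g\mid c'\otimes w\in K\}$$
is equal to $\mathbf Ce$.

Suppose it is not. The space $K'$ is stable under $B$, so $K'/\mathbf Ce$ contains a $B$-stable line. Hence $K'$ contains a vector $f$ of weight $\theta-\alpha$, for some simple root $\alpha$, with $[e_\alpha,f]=e$. Since $\mathfrak g\ne\mathfrak{sl}_2$, $f$ is a root vector, $[h,f]=f$ and $[e,f]=0$. There are finitely many simple roots, so we may assume that $f$ is the same for infinitely many points $\mathbf Cc$ of the conic.

Consider the bilinear map on $U$ given by
$$b(u,u')=e(u)f(u')\beta.$$
Its values have weight $3$ for $h$, whereas the weights of $\mathfrak g^4\beta$ are at most $2$. Since $c\otimes f$ and $c'\otimes f$ belong to $K$, condition (R2) gives $b(c,c^\perp)=0$. This holds at infinitely many points of the conic, hence at all of them. An endomorphism of $U$ preserving all isotropic lines is scalar, so
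$$b(u,u')=q(u,u')\,\sigma$$
for a fixed tensor $\sigma$ of weight $3$.

The weights of $h$ on $V$ and $V^*$ lie in $\{0,\pm1\}$. Thus $\sigma=\sigma_1+\dots+\sigma_4$, where $\sigma_i$ has weight $0$ in the $i$-th factor and weight $1$ in the others. Take for $u$ the class of the $i$-th basis vector of $\mathbf C^4$. Then $b(u,u')$ lies in the image of $e^{(i)}$, so it has weight $1$ in the $i$-th factor. Choosing $u'$ with $q(u,u')\ne0$, we get $\sigma_i=0$.

Therefore $b=0$. Now apply the diagonal action of $e_\alpha$, which kills $\beta$ and commutes with $e(u)$. We obtain $e(u)e(u')\beta=0$ for all $u,u'$, contrary to the choice of $\beta$. ∎

## 5. Proof of the theorems

(5.1) *Proof of Theorem B.* We have seen in (3.7) that $\varphi_1$ is an immersion at a general point. Put $n=\dim X+1$.

On the fibre $\mathcal H_0$ above $u_0$, the map $\eta$ embeds each component, and the images $Y_o$ are distinct. After shrinking $\mathcal U$ we may assume that $\eta$ is finite. Its fibre above a general point of $Y_o$ is one reduced point, so $\eta$ is a closed immersion above a neighbourhood of that point. For $u\in\mathcal U$ general, $\mathcal H_u$ is smooth and irreducible. It is therefore the normalization of $\eta(\mathcal H_u)$.

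By flatness and Proposition 4.5,
$$\deg\eta(\mathcal H_u)=\sum_o\deg Y_o=\deg F_0.$$
On the other hand, by semicontinuity of the Hilbert polynomial, the scheme $\mathcal F_u\supset\eta(\mathcal H_u)$ has dimension $n$ and degree at most $\deg F_0$. Hence $\eta(\mathcal H_u)$ is its only component of dimension $n$. ∎

Let $Z$ be the center of $G$. The finite group $A=H^1(C,Z)\rtimes\operatorname{Out}(G)$ acts on $\mathcal M_G$ and on $|\mathcal L|^*$, and $\varphi_1$ is equivariant. In the next two lemmas $C$ is general, of genus $>N^2$.

**Lemma 5.2.–** *If $\varphi_1$ is not birational onto its image, some element $a\ne1$ of $A$ acts trivially on $|\mathcal L|^*$.*

*Proof* : Let $P\ne P'$ be two points in a general fibre of $\varphi_1$. Both are stable and satisfy Theorem B, and $\varphi_1$ identifies their germs with the same germ of its image. We get an isomorphism $T_P\to T_{P'}$ which maps $F_P$ onto $F_{P'}$.

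By (5.1) it induces an isomorphism $P\times^GX\to P'\times^GX$. Since $X$ is rational, this covers an automorphism of $C$, which is the identity because $C$ is general. The images under $\eta_P$ of the fibres of $P\times^GX$ span the fibres of the subbundle $\operatorname{ad}P\otimes\omega_C^{-1}$ of $T_P\otimes\mathcal O_C$. Hence the vector bundles $\operatorname{ad}P$ and $\operatorname{ad}P'$ are isomorphic.

By [R], $P$ and $P'$ come from representations $\rho,\rho'$ of $\pi_1(C)$ in a maximal compact subgroup of $G$. By [N-S], $\operatorname{Ad}\rho$ and $\operatorname{Ad}\rho'$ are conjugate in $GL(\mathfrak g)$.

For $P$ in a nonempty open subset of $\mathcal M_G$, in the usual topology, the image of $\rho$ is Zariski dense. The conjugating element then normalizes $\operatorname{Ad}G$. So $\rho'=\chi\cdot(\sigma\circ\rho)$ for some automorphism $\sigma$ of $G$ and some $\chi:\pi_1(C)\to Z$. In other words $P'=aP$ for some $a\ne1$ in $A$.

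Since $A$ is finite, one such $a$ satisfies $\varphi_1\circ a=\varphi_1$ identically. The image of $\varphi_1$ is irreducible and spans $|\mathcal L|^*$, so $a$ acts trivially on $|\mathcal L|^*$. ∎

**Lemma 5.3.–** *The group $A$ acts faithfully on $|\mathcal L|^*$.*

*Proof* : Suppose that the kernel is nontrivial. It is a normal subgroup, and $\operatorname{Out}(G)$ acts faithfully on $Z$. Taking commutators, we see that the kernel meets $H^1(C,Z)$ in a nontrivial subgroup $A_0$.

Over a Zariski open subset of $\mathcal M_g$ the groups $A_0$ form a local system, so $A_0$ is stable under $Sp_{2g}(\mathbf Z)$. The action of this group on $H^1(C,\mathbf F_p)$ is absolutely irreducible. Hence $A_0$ contains $H^1(C,Z')$ for some subgroup $Z'\subset Z$ of prime order.

Let $\zeta$ generate $Z'$. Consider the $Z'$-torsor on $C_0$ with gluing element $\zeta$ at one node and $1$ at the others. It extends to the family (2.5) after an étale base change. Twisting by it preserves the quotients of sections of $\mathcal L$ on the general fibre, hence also on $C_0$.

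But $\zeta$ acts by a scalar $\ne1$ on some minuscule representation, which has level one. For a loop $\gamma$ through the chosen edge, the corresponding function $w_\gamma$ is not preserved. This is a contradiction. ∎

(5.4) *Proof of Theorem A* a). By the two lemmas, $\varphi_1$ is birational onto its image when $G\ne SL_2,E_8$. For $SL_2$ this is proved in [B1]. Quotients of sections of $\mathcal L$ are also quotients of sections of $\mathcal L^k$, so the same holds for every $\varphi_k$. ∎

## 6. The group $E_8$

(6.1) *Proof of Theorem A* b). The space $H^0(\mathcal L)$ is spanned by one section $\vartheta$ [S]. By (3.7), $\varphi_2$ is an immersion at a general point $P$, and $\operatorname{ad}P\otimes\omega_C$ is globally generated. Multiplying by powers of $\vartheta$, we see that $\varphi_k$ is generically finite for $k\ge2$. For the same reason it is enough to prove birationality for $k=9$.

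Let $E$ be the space of functions $f=s/\vartheta^2$ with $s\in H^0(\mathcal L^2)$. We view $df(P)$ as a section of $\operatorname{ad}P\otimes\omega_C$. Then $\vartheta^3df=\vartheta\,ds-2s\,d\vartheta$ is regular on the locus of stable bundles without nontrivial automorphisms. The complement of this locus in the stack has codimension $\ge2$ [F].

For $f_1,f_2,f_3\in E$, the Killing form gives functions
$$\langle df_1,df_2\rangle\qquad\text{and}\qquad\langle[df_1,df_2],df_3\rangle$$
with values in $H^0(C,\omega_C^2)$ and $H^0(C,\omega_C^3)$. By what precedes, their coordinates belong to $\vartheta^{-9}H^0(\mathcal L^9)$. They therefore take the same values at two points $P,P'$ of a general fibre of $\varphi_9$.

The map $E\otimes\mathcal O_C\to\operatorname{ad}P\otimes\omega_C$ given by $f\mapsto df(P)$ is surjective. Its kernel is the radical of the form $\langle df_1,df_2\rangle$, so it is the same for $P$ and $P'$. We get an isomorphism $\operatorname{ad}P\to\operatorname{ad}P'$ which preserves the Killing form and the bracket. Since $\operatorname{Aut}(\mathfrak g)=G$, the bundles $P$ and $P'$ are isomorphic. ∎

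(6.2) *Remarks.–* 1) For $G=Spin_r$ with $r\ge7$, the space $H^0(\mathcal L)$ is spanned by the Pfaffian sections attached to the theta-characteristics of $C$ [Be]. Their squares are the values at the theta-characteristics of the orthogonal theta function studied in [B3]. By Theorem A, the quotients of these Pfaffians generate the function field of $\mathcal M_{Spin_r}$. There are at most $4^g$ of them, so for fixed $g$ this fails when $r$ is large.

2) For $E_6$ and $E_7$, the strange duality of [B-P] identifies $|\mathcal L|^*$ with the theta linear system on $\mathcal M_{SL_3}$ and on $\mathcal M_{SL_2}$ respectively. In the range of Theorem A, a general $E_6$- or $E_7$-bundle is thus determined by a divisor on a moduli space of vector bundles of rank 3 or 2. For $E_7$ we have $\dim|\mathcal L|=2^g-1$ and $\dim\mathcal M_G=133(g-1)$, so $g\ge11$ is necessary. We have not tried to optimize our bound on $g$.

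3) Theorem B contains a Torelli theorem: the second fundamental form of the image of $\varphi_1$ at one general point determines $C$, as the Albanese image of $P\times^GX$.
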